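\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textit{#1}.\ }

\title{Sharp confinement of particle systems\\ near stable McKean--Vlasov equilibria}
\author{Claude}
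\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan-ashing and Cormier proved that the empirical measure of $N$ interacting diffusions leaves a small Wasserstein-1 ball of fixed radius $a$ around a linearly stable McKean--Vlasov equilibrium before time $T$ with probability at most $C_a(1+T)e^{-c_aN}$. We establish matching upper and lower bounds for all small radii, down to the sampling error of $N$ independent points. The best exponent satisfies $c_a\sim a^2/(2\sigma_*^2)$ as $a\to0$, where $\sigma_*^2$ is the largest variance of a $1$-Lipschitz observable under the linearized dynamics. It is of order $a^2$ if and only if the equilibrium is linearly stable. In every dimension and for every diverging subexponential horizon, we determine to first order the largest distance reached. When sampling error and Gaussian excursions are comparable, it is given by a homogenized variational problem. We need no gradient structure and no initial second moment bound, and we allow superlinear drifts and unbounded interactions.
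\end{abstract}

\noindent\textbf{Keywords.} McKean--Vlasov equation; Mean-field particle system; Metastability; Random matching.

\medskip\noindent\textbf{Mathematics Subject Classification.} Primary 60K35; Secondary 60F10, 60H10, 49Q22.

\tableofcontents

\section{Introduction}

A metastable system spends a long time near a locally stable state, and one may ask how far it strays in the meantime. For a finite-dimensional diffusion with small noise the answer is simple. Near a stable equilibrium the process is almost Gaussian, and its largest excursion before a large, subexponential time $T$ is $\sqrt{2\log T}$ times its largest standard deviation. We study the same question for the empirical measure $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$ of the system
\begin{equation}\label{eq:sys}
dX^i_t=dB^i_t+\Big(b(X^i_t)+\frac1N\sum_{j=1}^NF(X^i_t,X^j_t)\Big)dt,\qquad 1\le i\le N,
\end{equation}
where the $B^i$ are independent Brownian motions in $\R^d$. A second effect now enters: an empirical measure cannot be arbitrarily close to a density.

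Our starting point is the theorem of Chan-ashing and Cormier \cite{CC26}, which builds on the stability theory of \cite{Cor25}. Let $b$ be Lipschitz and dissipative at large distances, let $F\in C_b^2$, and let $\nu$ be a linearly stable equilibrium of the mean-field limit. They show that, for each small $a>0$,
\begin{equation}\label{eq:CC}
\PP\Big(\sup_{t\le T}W_1(\mu^N_t,\nu)\ge a\Big)\le C_a(1+T)e^{-c_aN},
\end{equation}
provided $\mu_0^N$ has a bounded second moment and $W_1(\mu^N_0,\nu)$ is at most a fixed fraction of $a$. The constants come from a net of test functions whose size and smoothness deteriorate as $a\to0$. No rate in $a$ and no converse are given.

Related results concern mostly macroscopic distances. Long-time confinement was proved for rotators in \cite{BGP14,Cop22}, for gradient systems with quadratic interaction by Monmarch\'e \cite{Mon25}, and for descent--ascent dynamics in \cite{SSMC26}. Banerjee \cite{Ban26} obtained sharp exponential transition times between the wells of gradient systems on the circle, using the large deviations of Dawson and G\"artner \cite{DG87}. At smaller scales, there are Wasserstein concentration bounds under convexity or weak interaction \cite{BGV07,LWZ21}, and a moderate deviation principle on bounded time intervals \cite{BW17}. Exit times in the moderate deviation regime are known for finite-dimensional population models \cite{Par20,Pro23}, where sampling error plays no role.

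The purpose of this paper is to find the sharp form of \eqref{eq:CC} for all small radii, including those that vanish with $N$. We write the Wasserstein distance as a maximum of finitely many terms, each the sum of a smooth observable and a rough remainder. The observable has Gaussian tails. The remainder need not be small, but it is almost deterministic, even over exponentially long times.

\subsection{The model}

Set $\Phi(\mu)(x):=\int F(x,y)\mu(dy)$. The mean-field limit of \eqref{eq:sys} is the McKean--Vlasov equation $dX_t=dB_t+(b+\Phi(\mathrm{Law}(X_t)))(X_t)\,dt$. We assume the following.
\begin{itemize}
\item[\textbf{(H1)}] $F$ is $C^2$ with bounded first and second derivatives. The drift $b$ is locally Lipschitz, grows at most polynomially, and satisfies $(x-y)\cdot(b(x)-b(y))\le C|x-y|^2$.
\item[\textbf{(H2)}] $\nu$ is an invariant law of the McKean--Vlasov equation with a finite first moment. For some $\beta,R>0$, the field $V:=b+\Phi(\nu)$ satisfies $(x-y)\cdot(V(x)-V(y))\le-\beta|x-y|^2$ whenever $|x-y|\ge R$.
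\end{itemize}
Both conditions follow from the hypotheses of \cite{CC26}.

\para{Distance to equilibrium}
Let $\G$ be the set of $1$-Lipschitz functions on $\R^d$ that vanish at $0$. It is compact for local uniform convergence. Write
\[
\eta_t:=\mu^N_t-\nu,\qquad D_t:=W_1(\mu^N_t,\nu)=\sup_{g\in\G}\ps{g,\eta_t},\qquad \tau_a:=\inf\{t\ge0:D_t\ge a\}.
\]
The initial configuration is deterministic. Random data can be treated by conditioning.

\para{Stability}
Let $(P_t)$ be the semigroup of the frozen diffusion $dY_t=V(Y_t)dt+dB_t$, whose invariant law is $\nu$. For Lipschitz $g$, put $\K g(y):=\int F(x,y)\cdot\nabla g(x)\,\nu(dx)$. The linearized semigroup $(S_t)$ of \cite{CC26} is characterized by
\begin{equation}\label{eq:duh}
S_tg=P_tg+\int_0^tP_{t-s}\K S_sg\,ds.
\end{equation}
Our last assumption is the linear stability condition of that paper.
\begin{itemize}
\item[\textbf{(H3)}] There are $C_S,\lambda_S>0$ with $\Lip(S_tg)\le C_Se^{-\lambda_St}\Lip(g)$ for all Lipschitz $g$ and all $t\ge0$.
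\end{itemize}

\subsection{Main results}

Two quantities govern the fluctuations. The first is the sampling error. Let $Y_1,\dots,Y_N$ be independent with law $\nu$, and set
\[
\xi_N:=\frac1N\sum_{i=1}^N\delta_{Y_i}-\nu,\qquad r_N:=\E\sup_{g\in\G}\ps{g,\xi_N}.
\]
Its order of magnitude is $\bar r_N$, which we define as $N^{-1/2}$ if $d=1$, $(\log N/N)^{1/2}$ if $d=2$, and $N^{-1/d}$ if $d\ge3$. The second is the variance of the linearized dynamics:
\[
\sigma_t(g)^2:=\int_0^t\nu(|\nabla S_sg|^2)\,ds,\qquad \sigma(g):=\sigma_\infty(g),\qquad \sigma_*:=\sup_{g\in\G}\sigma(g)\in(0,\infty].
\]
Under (H3), $\sigma_*$ is finite, and we combine the two quantities into
\begin{equation}\label{eq:Psi}
\Psi_N(\rho):=\E\sup_{g\in\G}\big[\ps{g,\xi_N}+\rho\,\sigma(g)\big],\qquad\rho\ge0.
\end{equation}
This function is nondecreasing and $\sigma_*$-Lipschitz. By Jensen's inequality,
\begin{equation}\label{eq:Psib}
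\max(r_N,\sigma_*\rho)\le\Psi_N(\rho)\le r_N+\sigma_*\rho.
\end{equation}
Our main theorem says that $\Psi_N(\rho)$ is the distance reached in time $e^{N\rho^2/2}$.

\begin{thm}[Sharp confinement]\label{thm:main}
Assume (H1)--(H3). There are $C,\lambda,a_0>0$ with the following property. For every $\eps\in(0,1)$ there are $C_\eps,\rho_\eps>0$ such that, for all $N\ge1$, $T\ge0$ and $\rho\in[0,\rho_\eps]$:
\begin{itemize}
\item[(i)] if $D_0\le a_0$, then
\[
\PP\Big(\exists t\le T:\ D_t>(1+\eps)\Psi_N(\rho)+Ce^{-\lambda t}(D_0+r_N)\Big)\le C_\eps(1+T)e^{-N\rho^2/2};
\]
\item[(ii)] if $N\ge C_\eps$, then for every initial configuration
\[
\PP\Big(\sup_{t\le T}D_t<(1-\eps)\Psi_N(\rho)\Big)\le\exp\big(1-C_\eps^{-1}Te^{-N\rho^2/2}\big).
\]
\end{itemize}
\end{thm}

\begin{cor}[Gaussian confinement and mean exit time]\label{cor:exit}
Assume (H1)--(H3).
\begin{itemize}
\item[(a)] There are $C,c,a_1>0$ such that, if $Cr_N\le a\le a_1$ and $D_0\le a/C$, then
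\[
\PP(\tau_a\le T)\le C(1+T)e^{-cNa^2},\qquad T\ge0.
\]
\item[(b)] For every $\eps>0$ there is $\delta>0$ such that, if $a\le\delta$ and $D_0+r_N\le\delta a$, then
\[
\Big|\frac{\log\E\tau_a}{Na^2}-\frac1{2\sigma_*^2}\Big|\le\eps.
\]
\end{itemize}
\end{cor}

For fixed $a$, part (a) gives \eqref{eq:CC} with $c_a=ca^2$, for initial data within distance $a/C$ and with no moment condition. A restriction of the form $a\ge Cr_N$ is necessary: by Theorem~\ref{thm:main}(ii) with $\rho=0$, a ball of radius $(1-\eps)r_N$ is left in bounded mean time.

We next determine the best exponent in \eqref{eq:CC}, without assuming stability. Let $c^*(a)$ be the supremum of the $c\ge0$ for which there are $C,\delta>0$ such that $\PP(\tau_a\le T)\le C(1+T)e^{-cN}$ for all $N$, all $T$ and all initial configurations with $D_0\le\delta$.

\begin{thm}[Optimal exponent and necessity of linear stability]\label{thm:opt}
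Assume only (H1) and (H2). Then, with the convention $1/\infty=0$,
\[
\lim_{a\to0}\frac{c^*(a)}{a^2}=\frac1{2\sigma_*^2},
\]
and this limit is positive if and only if (H3) holds.
\end{thm}

The bounds \eqref{eq:Psib} identify $\Psi_N(\rho)$ unless $\rho$ is of order $\bar r_N$. The next result treats this critical window. Let $f$ be the density of $\nu$.

\begin{thm}[The critical window]\label{thm:win}
Assume (H1)--(H3) and $d\ge2$. There is a continuous, concave, nonincreasing function $h_d:[0,1]\to[0,\infty)$, depending only on $d$ and with $h_d(0)>0$, such that, locally uniformly in $s\ge0$,
\[
\frac{\Psi_N(s\bar r_N)}{\bar r_N}\longrightarrow\psi(s):=\sup_{g\in\G}\Big\{\int_{\R^d}f^{1-1/d}\,h_d(|\nabla g|)\,dx+s\,\sigma(g)\Big\}.
\]
The function $h_d$ is defined by the cell problem \eqref{eq:cell}. In the plane it solves $16\pi^2h^2h'h''=r$ on $(0,1)$, with $h'(0)=0$ and $h(1)=0$.
\end{thm}

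\begin{cor}[Largest excursion]\label{cor:max}
Assume (H1)--(H3) and $D_0\le a_0$. Let $T_N\to\infty$ with $\log T_N=o(N)$, and put $\rho_N:=(2\log T_N/N)^{1/2}$. Let $t_N\in[0,T_N/2]$ satisfy $e^{-\lambda t_N}(D_0+r_N)=o(\rho_N+r_N)$. Then, in probability,
\[
\sup_{t_N\le t\le T_N}D_t\ \sim\ \Psi_N(\rho_N)\ \sim\
\begin{cases}
\sigma_*\rho_N&\text{if }\rho_N/\bar r_N\to\infty,\\
\psi(s)\,\bar r_N&\text{if }d\ge2\text{ and }\rho_N/\bar r_N\to s\in[0,\infty).
\end{cases}
\]
\end{cor}

In dimension one the first case always occurs. The crossover takes place at horizons $N^{s^2/2}$ in the plane, and at horizons $\exp(\frac12s^2N^{1-2/d})$ when $d\ge3$.

\para{Contributions}
From \cite{CC26} we take the linearized semigroup, the mild equation (which follows \cite{BGP14}) and the use of a finite smooth net. Iterating a finite-horizon estimate is a standard device; see for instance \cite{SSMC26}. The new ingredients are the exact decomposition \eqref{eq:dec}, the concentration of its rough part (Lemma~\ref{lem:rough}), and the lower bounds. The case $s=0$ of Theorem~\ref{thm:win} is the classical matching problem; see \cite{DY95,DSS13} for $d\ge3$, and \cite{AKT84} and the recent papers \cite{AGGT26,HWWM26} for $d=2$. The description of planar matching by a martingale across scales and a Monge--Amp\`ere flow is due to Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT26}. We prove the version with a prescribed slope that is needed here.

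For a fixed radius, we determine $c^*(a)$ only to leading order as $a\to0$. We do not identify its exact value, which should be a quasipotential, and we do not study prefactors.

\para{Organization of the paper}
Section~\ref{sec:prelim} gathers estimates for independent particles, and Section~\ref{sec:lin} studies linear observables. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:opt} and Corollary~\ref{cor:exit}. Section~\ref{sec:win} proves Theorem~\ref{thm:win} and Corollary~\ref{cor:max}. Section~\ref{sec:dw} computes $\sigma_*$ for the double-well model. The appendices contain a concentration inequality and the planar cell problem.

\section{Preliminary estimates}\label{sec:prelim}

With $u_t:=\Phi(\eta_t)$, the system reads $dX^i_t=(V+u_t)(X^i_t)dt+dB^i_t$. By (H1) and Kantorovich duality, there is $L\ge1$ such that
\begin{equation}\label{eq:L}
\begin{gathered}
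\|u_t\|_\infty\le LD_t,\qquad\Lip(u_t)\le LD_t,\qquad\Lip(\K g)\le L\,\nu(|\nabla g|),\\
(x-y)\cdot(V(x)-V(y))\le L|x-y|^2.
\end{gathered}
\end{equation}
Unless a dependence is indicated, $C$ and $c$ denote positive constants that depend only on the model.

\subsection{Estimates for the frozen diffusion}

Let $\LL:=\frac12\Delta+V\cdot\nabla$. For small $c$, the function $e^{c|x|^2}$ is a Lyapunov function for $\LL$, so $\nu$ has Gaussian tails. Its density $f$ is continuous and positive \cite[Chapter~1]{BKRS15}. Under (H1) and (H2), \cite[Corollary~2]{Ebe16} gives $C_P,\lambda_P>0$ such that
\begin{equation}\label{eq:eb}
W_1(P_t(x,\cdot),P_t(y,\cdot))\le C_Pe^{-\lambda_Pt}|x-y|,\qquad\text{hence}\qquad\Lip(P_tg)\le C_Pe^{-\lambda_Pt}\Lip(g).
\end{equation}
For Lipschitz $g$, interior parabolic regularity \cite[Chapter~3]{Fri64} shows that $P_tg$ is a classical solution of the Kolmogorov equation for $t>0$. It\^o's formula gives $g(Y_t)=P_tg(Y_0)+\int_0^t\nabla P_{t-s}g(Y_s)\cdot dB_s$. Taking $Y_0\sim\nu$, computing variances and letting $t\to\infty$, we obtain
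\begin{equation}\label{eq:var}
\int_0^\infty\nu(|\nabla P_tg|^2)\,dt=\Var_\nu(g).
\end{equation}

\para{Path estimates}
Write $\|\cdot\|_\ell$ for the supremum norm on $[0,\ell]$. Let $Y^x$ and $Y^y$ be driven by the same noise, and let $\tilde Y^x$ be an independent copy of $Y^x$. For all $\ell,\theta>0$,
\begin{equation}\label{eq:path}
\|Y^x-Y^y\|_\ell\le e^{L\ell}|x-y|,\qquad\E\|Y^x\|_\ell\le C_\ell(1+|x|),\qquad\sup_x\E e^{\theta\|Y^x-\tilde Y^x\|_\ell}<\infty.
\end{equation}
The first bound follows from \eqref{eq:L} and Gr\"onwall's lemma. For the third, $R_t:=(1+|Y^x_t-\tilde Y^x_t|^2)^{1/2}$ satisfies $dR_t\le(LR_t+d)dt+d\mathcal M_t$, where $\mathcal M$ is a martingale with $d\ps{\mathcal M}_t\le2dt$. Hence $\|R\|_\ell\le e^{L\ell}(1+d\ell+\|\mathcal M\|_\ell)$, which has Gaussian tails. The same computation for $(1+|Y^0_t|^2)^{1/2}$, together with the first bound, gives the second.

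\subsection{Estimates for independent samples}

We use that
\begin{equation}\label{eq:rN}
c\,\bar r_N\le r_N\le C\,\bar r_N,\qquad N\ge2.
\end{equation}
For $d=1$, this follows from the formula for $W_1$ in terms of distribution functions and the central limit theorem. For $d\ge2$, it is contained in the case $s=0$ of Theorem~\ref{thm:win}, whose proof does not use Section~\ref{sec:proof}. In particular, $r_N\to0$ and $r_N\ge cN^{-1/2}$.

By the Efron--Stein inequality, the supremum of $\ps{g,\xi_N}$ over any subset of $\G$ has variance at most $\nu(|x|^2)/N$. Therefore, for nonempty $\G_1,\dots,\G_J\subset\G$ and real numbers $c_j$,
\begin{equation}\label{eq:ES}
\E\max_{j}\Big(\sup_{\G_j}\ps{g,\xi_N}+c_j\Big)\le\max_{j}\Big(\E\sup_{\G_j}\ps{g,\xi_N}+c_j\Big)+C\sqrt{J/N}.
\end{equation}

\section{The linearized semigroup}\label{sec:lin}

\subsection{Construction and variance}

By \eqref{eq:L} and \eqref{eq:eb}, iterating \eqref{eq:duh} gives the convergent Dyson series
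\[
S_t=P_t+\sum_{n\ge1}\int_{t_0+\dots+t_n=t}P_{t_0}\K P_{t_1}\cdots\K P_{t_n}.
\]
It defines a semigroup on Lipschitz functions, with $\Lip(S_tg)\le Ce^{Ct}\Lip(g)$. It is the only solution of \eqref{eq:duh} with such a bound, and it also satisfies
\begin{equation}\label{eq:duh2}
S_tg=P_tg+\int_0^tS_{t-s}\K P_sg\,ds.
\end{equation}
By \eqref{eq:duh} and dominated convergence, $S_tg$ is $C^1$ for $t>0$.

In \cite{CC26}, (H3) is required only of functions with bounded first and second derivatives. This is equivalent. Indeed, if $g_n$ is a mollification of $g$, then $P_t(g_n-g)\to0$ uniformly, while $\Lip((S_t-P_t)(g_n-g))\to0$ by \eqref{eq:duh2}, \eqref{eq:L} and \eqref{eq:var}.

\begin{lem}[Variance and stability]\label{lem:var}
Assume (H1) and (H2). Then $\sigma_*>0$, and (H3) holds if and only if $\sigma_*<\infty$. In that case the seminorm $\sigma$ satisfies $\sigma(g)\le C\Var_\nu(g)^{1/2}$, so it is continuous on $\G$.
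\end{lem}

\begin{proof}
Put $n^P(t):=\nu(|\nabla P_tg|^2)^{1/2}$ and $n^S(t):=\nu(|\nabla S_tg|^2)^{1/2}$. By \eqref{eq:duh},
\begin{equation}\label{eq:conv}
\Lip(S_tg-P_tg)\le LC_P\int_0^te^{-\lambda_P(t-s)}n^S(s)\,ds.
\end{equation}
Young's convolution inequality and \eqref{eq:var} give $\Var_\nu(g)^{1/2}\le(1+LC_P/\lambda_P)\sigma(g)$, so $\sigma_*>0$. Under (H3), formula \eqref{eq:duh2} gives \eqref{eq:conv} with $(C_S,\lambda_S,n^P)$ in place of $(C_P,\lambda_P,n^S)$. Hence $\sigma(g)\le(1+LC_S/\lambda_S)\Var_\nu(g)^{1/2}$, and $\sigma_*<\infty$.

For the converse we follow Datko \cite{Dat70}. If $\sigma_*<\infty$, then by \eqref{eq:conv} and \eqref{eq:eb} both the supremum and the $L^2$ norm of $t\mapsto\Lip(S_tg)$ are at most $C\Lip(g)$. Writing $S_t=S_{t-s}S_s$, we get
\[
t\Lip(S_tg)^2\le C^2\int_0^t\Lip(S_sg)^2ds\le C^4\Lip(g)^2.
\]
So $S_t$ is a strict contraction for large $t$, and the semigroup property gives (H3).
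\end{proof}

\subsection{Gaussian tails of linear observables}

We first extend the mild equation of \cite{CC26} to our setting.

\begin{prop}[Mild equation]\label{prop:mild}
Assume (H1) and (H2). For $g$ Lipschitz and $t\ge0$, almost surely,
\[
\ps{g,\eta_t}=\ps{S_tg,\eta_0}+\int_0^t\ps{\nabla S_{t-s}g\cdot u_s,\eta_s}\,ds+\frac1N\sum_{i}\int_0^t\nabla S_{t-s}g(X^i_s)\cdot dB^i_s.
\]
\end{prop}

\begin{proof}
Write $d\mathcal R_s(\varphi):=\ps{\nabla\varphi\cdot u_s,\eta_s}ds+\frac1N\sum_i\nabla\varphi(X^i_s)\cdot dB^i_s$. Note that $\ps{\nabla\varphi\cdot u_s,\nu}=\ps{\K\varphi,\eta_s}$. For Lipschitz $\varphi$, It\^o's formula for $P_{r-s}\varphi(X^i_s)$ and the invariance of $\nu$ give
\[
\ps{\varphi,\eta_r}=\ps{P_r\varphi,\eta_0}+\int_0^r\ps{\K P_{r-s}\varphi,\eta_s}\,ds+\int_0^rd\mathcal R_s(P_{r-s}\varphi).
\]
Integrate this identity over $r\in[0,t]$ with $\varphi=\K S_{t-r}g$, and add the identity for $(\varphi,r)=(g,t)$. The stochastic integrands are bounded, so Fubini's theorem applies. By \eqref{eq:duh}, $P_{t-s}g+\int_s^tP_{r-s}\K S_{t-r}g\,dr=S_{t-s}g$. The term $\int_0^t\ps{\K S_{t-s}g,\eta_s}ds$ then appears on both sides and cancels.
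\end{proof}

\begin{lem}[Two-sided Gaussian tails]\label{lem:lin}
Assume (H1) and (H2), and fix $g\in\G$ and $t,\delta>0$. There are $A_0,c_0>0$ with the following property. For every $A\in(0,A_0]$, every $N$ and every initial configuration, there is a random variable $Z$ such that
\[
|\ps{g,\eta_t}-\ps{S_tg,\eta_0}-Z|\le\delta A\qquad\text{on }\{\tau_A\ge t\},
\]
and, for all $\rho\ge0$,
\[
\PP\big(Z>(\sigma_t(g)+\delta)\rho\big)\le e^{-N\rho^2/2},\qquad\PP\big(Z\ge(\sigma_t(g)-\delta)\rho\big)\ge c_0e^{-N\rho^2/2}.
\]
\end{lem}

\begin{proof}
For $0<r\le t$, the field $\gamma_r:=\nabla S_rg$ is continuous and bounded by a constant $C_t$. Set
\[
\omega_r(A):=\int\sup_{|z|\le\sqrt A}|\gamma_r(y+z)-\gamma_r(y)|\,\nu(dy)+2C_t\sqrt A.
\]
By dominated convergence, $\int_0^t\omega_r(A)dr\to0$ as $A\to0$. For $s<\tau_A$, an optimal coupling of $\mu^N_s$ and $\nu$ moves a mass at most $\sqrt A$ by more than $\sqrt A$. With \eqref{eq:L}, this gives
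\[
|\ps{\gamma_r\cdot u_s,\eta_s}|\le LA(\omega_r(A)+C_tA),\qquad|\ps{|\gamma_r|^2,\eta_s}|\le2C_t\omega_r(A).
\]
Let $Z:=\frac1N\sum_i\int_0^tH^i_s\cdot dB^i_s$. Here $H^i_s:=\gamma_{t-s}(X^i_s)$ for $s<\tau_A$, and afterwards $H^i_s$ is a deterministic vector of length $\nu(|\gamma_{t-s}|^2)^{1/2}$. For small $A$, the first claim follows from Proposition~\ref{prop:mild}.

If $\sigma_t(g)=0$, then $\gamma_r\equiv0$ for almost every $r$, so $Z=0$ and we are done. Otherwise choose $\chi\in(0,\frac12]$ with
\[
v:=\sigma_t(g)^2-\chi>(\sigma_t(g)-\delta)_+^2,\qquad v+2\chi\le(\sigma_t(g)+\delta)^2.
\]
For small $A$, the bracket of the martingale defining $\sqrt NZ$ lies almost surely in $[v,v+2\chi]$ at time $t$. The exponential martingale inequality gives the upper tail bound. By the Dambis--Dubins--Schwarz theorem, $\sqrt NZ\ge\min_{v\le s\le v+1}\beta_s$ for a standard Brownian motion $\beta$. Hence
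\[
\PP(\sqrt NZ\ge x)\ge\PP(\beta_v\ge x+1)\,\PP\big(\min_{s\le1}\beta_s\ge-1\big).
\]
Take $x=(\sigma_t(g)-\delta)_+\sqrt N\rho$. Since $v>(\sigma_t(g)-\delta)_+^2$, the right side is at least $c_0e^{-N\rho^2/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We assume (H1)--(H3), except in the proof of Theorem~\ref{thm:opt}. The argument has three parts:
\begin{itemize}
\item[(1)] we split the distance into smooth observables and rough parts, and show that the rough parts stay close to their equilibrium means;
\item[(2)] we deduce two-sided estimates on a bounded time interval;
\item[(3)] we iterate these estimates.
\end{itemize}

\subsection{Decomposition of the distance}

Fix $\kappa\in(0,1)$. By \cite[Appendix~B]{CC26} (the Arzel\`a--Ascoli theorem, followed by truncation and mollification), there are smooth functions $g_1,\dots,g_J\in\G$ with compactly supported gradients such that the cells
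\[
\G_j:=\{g\in\G:\ |g(x)-g_j(x)|\le\kappa\text{ for }|x|\le1/\kappa\}
\]
cover $\G$. For $\mathbf x\in(\R^d)^N$, define
\[
G_j(\mathbf x):=\sup_{g\in\G_j}\Big\langle g-g_j,\frac1N\sum_i\delta_{x_i}-\nu\Big\rangle,\qquad m_j:=\int G_j\,d\nu^{\otimes N}=\E\sup_{g\in\G_j}\ps{g,\xi_N}.
\]
With $X_t:=(X^1_t,\dots,X^N_t)$, we have the identity
\begin{equation}\label{eq:dec}
D_t=\max_j\big[G_j(X_t)+\ps{g_j,\eta_t}\big].
\end{equation}
On $\G_j$, we have $|g-g_j|\le\kappa+2|x|\mathbf 1_{|x|>1/\kappa}$. Thus $\sigma(g-g_j)\le C\kappa$ by Lemma~\ref{lem:var}, and \eqref{eq:ES} yields
\begin{equation}\label{eq:disc}
\Big|\Psi_N(\rho)-\max_j\big[m_j+\rho\,\sigma(g_j)\big]\Big|\le C\kappa\rho+C\sqrt{J/N}.
\end{equation}

\begin{lem}[The rough parts are almost deterministic]\label{lem:rough}
Let $C_1:=2C_Pe^{L+\lambda_P}$. Fix an integer $\ell\ge1$ and $\delta\in(0,1)$. For every sufficiently small $\kappa$, there are $A_0,M>0$ such that the following holds if $\max(D_0,r_N)\le A\le A_0$ and $NA^2\ge M$. For each $j$, outside an event of probability at most $2(\ell+1)e^{-NA^2}$,
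\begin{align*}
G_j(X_t)&\le m_j+C_1e^{-\lambda_Pt}(D_0+r_N)+\delta A&&\text{for all }t\le\ell\wedge\tau_A,\\
G_j(X_\ell)&\ge m_j-C_1e^{-\lambda_P\ell}(D_0+r_N)-\delta A&&\text{if }\tau_A\ge\ell.
\end{align*}
\end{lem}

\begin{proof}
We take $A_0\le1$, so that $N\ge M$, and we drop the index $j$. The function $G$ is symmetric. Replacing $x_i$ by $x_i'$ changes $NG$ by at most $2|x_i-x_i'|$, and by at most $2\kappa$ if both points lie in the ball of radius $1/\kappa$. Under $\PP^0$, let $Y=(Y^1,\dots,Y^N)$ be independent frozen diffusions with $Y_0=X_0$. Consider the $\ell+1$ variables
\[
\Gamma_k:=\sup_{k\le t\le k+1}G(Y_t)\quad(0\le k<\ell),\qquad\Gamma_\ell:=G(Y_\ell).
\]

\para{Step 1: Concentration}
Replacing the path $Y^i$ by an independent copy $\tilde Y^i$ changes $N\Gamma_k$ by at most
\[
\Delta_i:=2\kappa+2\|Y^i-\tilde Y^i\|_\ell\,\mathbf 1\{\max(\|Y^i\|_\ell,\|\tilde Y^i\|_\ell)>1/\kappa\}.
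\]
By \eqref{eq:path} and the inequalities of Cauchy--Schwarz and Markov, $\E^0[\Delta_i^2e^{\Delta_i}]\le C_\ell\sqrt{\kappa(1+|X^i_0|)}$. Since $\frac1N\sum_i|X^i_0|\le\nu(|x|)+1$, the average of these bounds is at most $v:=C_\ell'\sqrt\kappa$. If $A_0\le v$, Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:c1}
\PP^0\big(|\Gamma_k-\E^0\Gamma_k|>\delta A/2\big)\le2\exp\big(-N\delta^2A^2/(8v)\big).
\end{equation}
After increasing $C'_\ell$, the hypothesis of Lemma~\ref{lem:conc} also holds, with the same $v$, for $G$ under $\nu^{\otimes N}$.

\para{Step 2: The stationary system}
Let $\bar Y$ be the frozen system started from $\nu^{\otimes N}$, and put $\bar m:=\E\sup_{t\le1}G(\bar Y_t)$. We claim that, for $N$ large in terms of $v$,
\begin{equation}\label{eq:c2}
\bar m\le m+C\sqrt v\,r_N+CN^{-1/2}.
\end{equation}

Suppose $d\ge2$ and let $n:=N^2$. The Laplace bound of Lemma~\ref{lem:conc} gives, for $\theta\in(0,1]$,
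\[
\E\max_{0\le k\le n}G(\bar Y_{k/n})\le m+\frac{\log(n+1)}{\theta N}+\frac{\theta v}2.
\]
With $\theta^2=\log(n+1)/(Nv)$, the right side is at most $m+C\sqrt v\,r_N$, by \eqref{eq:rN}. Passing from the grid to $[0,1]$ costs at most
\[
2\,\E\sup_{s,t\le1,\ |t-s|\le1/n}|\bar Y^1_t-\bar Y^1_s|\le2n^{-1/2}\nu(|V|^2)^{1/2}+Cn^{-1/4}\le CN^{-1/2}.
\]

If $d=1$, the process $\bar Y$ is reversible, and we use the decomposition of Lyons and Zheng \cite{LZ88}. After mollification we may assume that $G$ is smooth, with $|\nabla G|^2\le4/N$. It\^o's formula for $\bar Y_t$ and for $\bar Y_{1-t}$ gives
\[
2\big(G(\bar Y_t)-G(\bar Y_0)\big)=\mathcal M_t-(\widehat{\mathcal M}_1-\widehat{\mathcal M}_{1-t}),
\]
where each martingale, in its own filtration, has bracket at most $4/N$. Doob's inequality gives $\bar m\le m+6N^{-1/2}$. This proves \eqref{eq:c2}.

\para{Step 3: The means}
By \eqref{eq:path}, the function $\mathbf x\mapsto\E\sup_{t\le1}G(Y^{\mathbf x}_t)$ is $2e^L$-Lipschitz for the distance $\frac1N\sum_i|x_i-y_i|$. By the Markov property and \eqref{eq:eb}, for $k<\ell$ the mean $\E^0\Gamma_k$ is a $2C_Pe^{L-\lambda_Pk}$-Lipschitz function of the initial configuration. It is also symmetric, so it has the same Lipschitz constant for the $W_1$ distance between empirical measures. An independent sample from $\nu$ is at mean distance at most $D_0+r_N$ from $\mu_0^N$. The same reasoning applies to $\Gamma_\ell$, and we obtain
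\begin{equation}\label{eq:c3}
\begin{aligned}
\E^0\Gamma_k&\le\bar m+C_1e^{-\lambda_P(k+1)}(D_0+r_N)\qquad(k<\ell),\\
|\E^0\Gamma_\ell-m|&\le C_1e^{-\lambda_P\ell}(D_0+r_N).
\end{aligned}
\end{equation}

\para{Step 4: Restoring the interaction}
Before $\tau_A$, we have $\|u_t\|_\infty\le LA$. By Girsanov's theorem, the law of the particle system stopped at $\ell\wedge\tau_A$ has a density with respect to that of the stopped frozen system, and the second moment of this density is at most $e^{\ell L^2NA^2}$. So every event $E$ determined by the stopped path satisfies
\[
\PP(E)\le e^{\ell L^2NA^2/2}\,\PP^0(E)^{1/2}.
\]
Choose $\kappa$ so small that $\delta^2/(16v)\ge1+\ell L^2/2$ and $C\sqrt v\le\delta/4$ in \eqref{eq:c2}. Then choose $M$ so large that $\bar m\le m+\delta A/2$. By \eqref{eq:c3}, a failure of the first inequality of the lemma on $[k,k+1]$, or of the second inequality, forces a deviation of the form \eqref{eq:c1}. Each of these $\ell+1$ failures is determined by the stopped path, and so has probability at most $\sqrt2e^{-NA^2}$.
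\end{proof}

\subsection{Estimates on a bounded time interval}

\begin{prop}\label{prop:block}
Let $\lambda_0:=\min(\lambda_P,\lambda_S)$. There is $C_0\ge1+\sigma_*$ with the following property. For every integer $\ell\ge1$ and $\delta\in(0,1)$, there are $A_0,M>0$ such that, if $\max(D_0,r_N,\rho)\le A\le A_0$, $\rho>0$ and $N\rho^2\ge M$, then
\begin{align}
\PP\Big(\exists t\le\ell\wedge\tau_A:\ D_t>\Psi_N(\rho)+C_0e^{-\lambda_0t}(D_0+r_N)+\delta A\Big)&\le Me^{-N\rho^2/2},\label{eq:U}\\
\PP\Big(\tau_A\le\ell\ \text{ or }\ D_\ell\ge\Psi_N(\rho)-C_0e^{-\lambda_0\ell}A-\delta A\Big)&\ge M^{-1}e^{-N\rho^2/2}.\label{eq:Lo}
\end{align}
\end{prop}

\begin{proof}
It is enough to prove this with $6\delta$ in place of $\delta$. Choose $\kappa$ small, and then $M$ large, so that Lemma~\ref{lem:rough} applies and the right side of \eqref{eq:disc} is at most $\delta A$. The net is now fixed. We decrease $A_0$ and increase $M$ finitely many times below.

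\para{Upper bound}
The function $\LL g_j$ is Lipschitz and has mean zero under $\nu$. It\^o's formula gives
\[
d\ps{g_j,\eta_t}=\big(\ps{\LL g_j,\eta_t}+\ps{\nabla g_j\cdot u_t,\mu^N_t}\big)dt+d\mathcal M^j_t,\qquad d\ps{\mathcal M^j}_t\le dt/N.
\]
Before $\tau_A$ the drift is at most $C_\kappa A$. Take a time grid of mesh $h:=\min(\delta^2,\delta/C_\kappa)$. On each grid interval, the increment of $\mathcal M^j$ stays below $\sqrt h\rho\le\delta A$, except with probability $e^{-N\rho^2/2}$. Apply Lemma~\ref{lem:lin} to each $g_j$ at each positive grid point of $[0,\ell]$, and use (H3). Outside an event of probability $C_{\ell,\delta}e^{-N\rho^2/2}$, we get
\[
\ps{g_j,\eta_t}\le C_Se^{-\lambda_S(t-1)}D_0+\rho\,\sigma(g_j)+4\delta A\qquad\text{for all $j$ and all }t\le\ell\wedge\tau_A.
\]
Together with Lemma~\ref{lem:rough}, \eqref{eq:dec} and \eqref{eq:disc}, this proves \eqref{eq:U}.

\para{Lower bound}
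Let $j$ maximize $m_j+\rho\,\sigma(g_j)$, and let $Z$ be given by Lemma~\ref{lem:lin} for $g_j$ and $t=\ell$. By (H3), $\sigma_\ell(g_j)\ge\sigma(g_j)-Ce^{-\lambda_S\ell}$. The event that $Z\ge(\sigma_\ell(g_j)-\delta)\rho$ and that the conclusion of Lemma~\ref{lem:rough} holds for $j$ has probability at least
\[
c_0e^{-N\rho^2/2}-2(\ell+1)e^{-NA^2}\ge\tfrac12c_0e^{-N\rho^2/2},
\]
since $NA^2\ge N\rho^2\ge M$. On this event, if $\tau_A>\ell$, then
\[
D_\ell\ge G_j(X_\ell)+\ps{g_j,\eta_\ell}\ge m_j+\rho\,\sigma(g_j)-Ce^{-\lambda_0\ell}A-3\delta A.
\]
Now \eqref{eq:Lo} follows from \eqref{eq:disc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, Corollary~\ref{cor:exit} and Theorem~\ref{thm:opt}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $w:=r_N+\rho$. By \eqref{eq:Psib},
\[
\Psi_N(\rho)\le C_0w,\qquad w\le C_2\Psi_N(\rho),\qquad\text{where }C_2:=1+1/\sigma_*.
\]
We may assume that $N\rho^2$ exceeds any constant depending on $\eps$, since otherwise the bound is trivial for large $C_\eps$. Taking $\rho_\eps$ small, we may then also assume that $w$ is as small as we wish in terms of $\eps$.

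\para{Step 1: A bound with a non-optimal constant}
Choose $\ell_0$ with $C_0e^{-\lambda_0\ell_0}\le\frac14$. Apply \eqref{eq:U} with $\ell=\ell_0$, $\delta=1/(16C_0)$ and $A=4C_0(D_0+w)$. The threshold in \eqref{eq:U} is then smaller than $A$ at all times. So, outside an event of probability $Me^{-N\rho^2/2}$, we have $\tau_A>\ell_0$ and
\[
\sup_{t\le\ell_0}D_t\le4C_0(D_0+w),\qquad D_{\ell_0}\le\tfrac12D_0+2C_0w.
\]
Iterating with the Markov property gives $D_{k\ell_0}\le2^{-k}D_0+4C_0w$. The condition $A\le A_0$ holds at each step if $a_0$ and $w$ are below constants that depend only on the model. Set $\lambda:=(\log2)/\ell_0\le\lambda_0$. Outside an event of probability $M(1+T)e^{-N\rho^2/2}$, we obtain
\begin{equation}\label{eq:crude}
D_t\le C_3(e^{-\lambda t}D_0+w)\qquad\text{for all }t\le T,
\end{equation}
where $C_3\ge1$ does not depend on $\eps$.

\para{Step 2: The optimal constant}
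Choose an integer $\ell$ with $2C_0C_3e^{-\lambda_0\ell}\le\eps/(2C_2)$. Let $A:=C_3(e^{2\lambda\ell}+2)w$, and choose $\delta$, depending only on $\eps$, with $\delta A\le\eps w/(2C_2)$. Apply \eqref{eq:U}, with horizon $2\ell$, from each time $s\in\{0,\ell,2\ell,\dots\}\cap[0,T]$ at which $D_s\le A$. The exceptional events have total probability at most $C_\eps(1+T)e^{-N\rho^2/2}$. We work outside them and assume \eqref{eq:crude}.

Let $t\le T$. If $e^{-\lambda t}D_0\ge w$, then $D_t\le2C_3e^{-\lambda t}D_0$, which suffices. Otherwise take $s=0$ if $t<2\ell$, and take the multiple $s$ of $\ell$ with $\ell\le t-s<2\ell$ if $t\ge2\ell$. By \eqref{eq:crude}, $D$ stays below $A$ on $[s,t]$. Hence
\[
D_t\le\Psi_N(\rho)+C_0e^{-\lambda_0(t-s)}(D_s+r_N)+\tfrac\eps2\Psi_N(\rho).
\]
If $s=0$, this is the required bound. If $s>0$, then by \eqref{eq:crude} the middle term is at most
\[
C_0C_3e^{-\lambda t}D_0+2C_0C_3e^{-\lambda_0\ell}w\le C_0C_3e^{-\lambda t}D_0+\tfrac\eps2\Psi_N(\rho).
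\]
This proves (i) with $C=2C_0C_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $\ell$ and $\delta$ with $C_2(C_0e^{-\lambda_0\ell}+\delta)\le\eps$, and let $A_0,M$ be given by Proposition~\ref{prop:block}. If $N\rho^2<M$, replace $\rho$ by $\sqrt{M/N}$. Since $\Psi_N$ is nondecreasing, this only changes $C_\eps$.

Let $A:=C_2\Psi_N(\rho)\ge\max(r_N,\rho,\Psi_N(\rho))$. For large $N$ and small $\rho$, we have $A\le A_0$. From any configuration, the level $(1-\eps)\Psi_N(\rho)$ is reached by time $\ell$ with probability at least $p:=M^{-1}e^{-N\rho^2/2}$. This is trivial if $D_0>A$, and otherwise follows from \eqref{eq:Lo}. By the Markov property, the probability in (ii) is at most $(1-p)^{\lfloor T/\ell\rfloor}\le e^{1-pT/\ell}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exit}]
Fix $\eps\in(0,1)$ and put $\rho_\pm:=(1-\eps)^{\mp1}a/\sigma_*$. Suppose that $a$ and $(D_0+r_N)/a$ are small in terms of $\eps$, so that $N$ is large by \eqref{eq:rN}. By \eqref{eq:Psib}, the threshold in Theorem~\ref{thm:main}(i) at $\rho_-$ is at most $(1-\eps^2)a+(C+2)(D_0+r_N)<a$. Also $(1-\eps)\Psi_N(\rho_+)\ge a$. Therefore
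\begin{equation}\label{eq:two}
\PP(\tau_a\le T)\le C_\eps(1+T)e^{-N\rho_-^2/2},\qquad\PP(\tau_a>T)\le\exp\big(1-C_\eps^{-1}Te^{-N\rho_+^2/2}\big).
\end{equation}
The first bound with $\eps=\frac12$ is (a). Choosing $T$ so that the first bound equals $\frac12$, and integrating the second, we get
\[
(4C_\eps)^{-1}e^{N\rho_-^2/2}-\tfrac12\le\E\tau_a\le eC_\eps e^{N\rho_+^2/2}.
\]
In (b) we have $Na^2\ge c\delta^{-2}$ by \eqref{eq:rN}, so the prefactors are negligible for small $\delta$. Since $\eps$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By Lemma~\ref{lem:var}, it remains to compute the limit. If $\sigma_*<\infty$, then (H3) holds, and \eqref{eq:two} gives $c^*(a)\ge(1-\eps)^2a^2/(2\sigma_*^2)$ for small $a$. The finitely many $N$ for which $r_N/a$ is not small are absorbed in the prefactor. If $\sigma_*=\infty$, the lower bound is trivial.

For the upper bound, take $g\in\G$ and $t,\delta>0$ with $\sigma_t(g)>\delta$. Apply Lemma~\ref{lem:lin} with $A=a$ small. Since $r_N\to0$, there are initial configurations with $D_0\to0$ as $N\to\infty$. For large $N$, on $\{\tau_a>t\}$,
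\[
Z\le D_t+\Lip(S_tg)D_0+\delta a<(1+2\delta)a.
\]
Hence $\PP(\tau_a\le t)\ge c_0e^{-N\rho^2/2}$ with $\rho=(1+2\delta)a/(\sigma_t(g)-\delta)$, and so $c^*(a)\le\rho^2/2$. Divide by $a^2$, let $a\to0$ and then $\delta\to0$, and optimize over $g$ and $t$.
\end{proof}

\section{The critical window}\label{sec:win}

Throughout this section $d\ge2$, except in the proof of Corollary~\ref{cor:max}. We use the following bound of Bobkov and Ledoux \cite{BL21}. The empirical measure of $n\ge1$ independent points with any common law on a unit cube is at mean $W_1$ distance from this law at most $C\sqrt{(1+\log n)/n}$ if $d=2$, and at most $Cn^{-1/d}$ if $d\ge3$.

\subsection{The cell problem}

Let $Q$ be an open cube and $|p|<1$. Call a Lipschitz function $\phi$ \emph{admissible} for $(Q,p)$ if it vanishes outside $Q$ and $|p+\nabla\phi|\le1$ almost everywhere. With $\Pi_n$ a Poisson process of constant intensity $n$, set
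\[
e(Q,p,n):=\E\sup_{\phi\text{ admissible}}\ps{\phi,\Pi_n-n\,dx}\ge0.
\]
Scaling gives $e(tQ,p,n)=t\,e(Q,p,nt^d)$.

\begin{lem}\label{lem:cell}
There is a function $h_d$ with the properties stated in Theorem~\ref{thm:win} such that
\begin{equation}\label{eq:cell}
\lim_{n\to\infty}\frac{e(Q,p,n)}{n\bar r_n}=|Q|\,h_d(|p|).
\end{equation}
\end{lem}

\begin{proof}
The case $d=2$ is treated in Appendix~\ref{app:plane}. Let $d\ge3$ and $Q_R:=(0,R)^d$. By scaling, we must study $E_R(p):=R^{-d}e(Q_R,p,1)$. This is bounded for $R\ge1$, by \cite{BL21} and because the number of points fluctuates by $R^{d/2}$.

Admissible functions on disjoint cubes can be added, so $e$ is superadditive. Let $O$ be a rotation. Filling $OQ_R$ with translates of $Q_{R_0}$, up to a vanishing fraction of its volume, gives $\liminf_RE_R(p)\ge E_{R_0}(Op)$ for every $R_0$. Taking $O$ to be the identity shows that $E_R(p)$ converges to $\sup_RE_R(p)$. Taking $O$ arbitrary shows that the limit has the form $h_d(|p|)$.

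The constraint is jointly convex in $(p,\phi)$, so $e$ is concave in $p$. Thus $h_d$ is concave, nonincreasing and continuous on $[0,1)$, and we extend it to $1$ by continuity. Finally, $h_d(0)\ge e(Q_1,0,1)>0$, because $Q_1$ is empty with positive probability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:win} and Corollary~\ref{cor:max}}

\begin{proof}[Proof of Theorem~\ref{thm:win}]
The functions $s\mapsto\Psi_N(s\bar r_N)/\bar r_N$ are $\sigma_*$-Lipschitz, so we may fix $s$. Write $h:=h_d$ and $I(g):=\int f^{1-1/d}h(|\nabla g|)\,dx$. This integral is finite since $\nu$ has Gaussian tails.

\para{Step 1: Poissonization}
Let $\Pi$ be a Poisson process of intensity $N\nu$, and put $\tilde\xi:=\Pi/N-\nu$. Adding or removing points couples $\tilde\xi$ and $\xi_N$ so that $\E\sup_\G|\ps{g,\tilde\xi-\xi_N}|\le CN^{-1/2}=o(\bar r_N)$. We may therefore pass freely between them.

Adding an independent centered Poisson process increases an expected supremum of linear functionals, by Jensen's inequality. So, if $0<f_-\le f\le f_+$ on $Q$, Lemma~\ref{lem:cell} gives
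\begin{equation}\label{eq:loc}
f_-^{1-1/d}|Q|h(|p|)-o(1)\le\bar r_N^{-1}\,\E\sup_{\phi\text{ admissible}}\ps{\phi,\tilde\xi}\le f_+^{1-1/d}|Q|h(|p|)+o(1).
\end{equation}
We also claim that, for every Borel set $U\ne\R^d$,
\begin{equation}\label{eq:small}
\limsup_N\ \bar r_N^{-1}\,\E\sup\{\ps{\phi,\tilde\xi}:\Lip(\phi)\le1,\ \phi=0\text{ outside }U\}\le C\nu(U)^{1/4}.
\end{equation}
To see this, split $\R^d$ into unit cubes $R$ and condition on the numbers $\Pi(U\cap R)$. By \cite{BL21} and Jensen's inequality, the positions of the points in $U\cap R$ contribute at most $C\bar r_N\nu(U\cap R)^{1/2}$. For $d=2$ we use here that $\E[n(1+\log n)]\le m(1+\log(m+1))$ when $n$ is Poisson with mean $m$. The fluctuations of the numbers contribute $O_U(N^{-1/2})$ in total, since $|\phi(x)|\le|x|+C_U$. Finally, $\sum_R\nu(U\cap R)^{1/2}\le\nu(U)^{1/4}\sum_R\nu(R)^{1/4}$, and the last sum is finite.

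\para{Step 2: Lower bound}
By mollification, dominated convergence and Lemma~\ref{lem:var}, the supremum defining $\psi(s)$ can be restricted to $g_0\in\G\cap C^1$ with $|\nabla g_0|<1$. Fix such a $g_0$ and $\eps>0$. Divide a large cube into cubes $Q_k$ of side $t$, with the origin as a vertex. Let $p_k$ be the value of $\nabla g_0$ at the center of $Q_k$, and take $t$ so small that $|\nabla g_0-p_k|\le\eps$ on $Q_k$.

If each $\phi_k$ is admissible for $(Q_k,p_k)$, then $(g_0+\sum_k\phi_k)/(1+\eps)\in\G$. Moreover $|\sum_k\phi_k|\le t$, so $\sigma(\sum_k\phi_k)\le Ct$. By \eqref{eq:loc},
\[
(1+\eps)\liminf_N\frac{\Psi_N(s\bar r_N)}{\bar r_N}\ge\sum_k|Q_k|\big(\inf_{Q_k}f\big)^{1-1/d}h(|p_k|)+s\sigma(g_0)-Cst.
\]
Let $t\to0$, let the large cube exhaust $\R^d$, and let $\eps\to0$. The lower limit is therefore at least $I(g_0)+s\sigma(g_0)$.

\para{Step 3: Upper bound}
Fix $g_0\in\G$ and $\eps\in(0,\frac14)$. We apply Vitali's covering theorem to small cubes centered at points where $g_0$ is differentiable and which are Lebesgue points of $f^{1-1/d}h(|\nabla g_0|)$. This gives finitely many disjoint cubes $Q_k$, of sides $t_k$, and affine functions $l_k$, of slopes $p_k$ with $|p_k|\le1$, such that
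\begin{gather*}
|g_0-l_k|\le\eps^2t_k\ \text{ on }Q_k,\qquad\sup_{Q_k}f\le2\inf_{Q_k}f,\qquad\nu\Big(\bigcup_kQ_k\Big)\ge1-\eps,\\
\sum_k|Q_k|\big(\sup_{Q_k}f\big)^{1-1/d}h(|p_k|)\le I(g_0)+\eps.
\end{gather*}
Let $Q_k'$ be the concentric cube of side $(1-2\eps)t_k$. Choose $\chi_k$ with values in $[0,1]$, equal to $1$ on $Q_k'$ and to $0$ outside $Q_k$, with $|\nabla\chi_k|\le1/(\eps t_k)$. Let $\mathcal U$ be the neighborhood of $g_0$ in $\G$ on which $|g-g_0|<\eps^2t_k$ on each $\overline{Q_k}$. For $g\in\mathcal U$, write
\[
g=\sum_k\chi_k(g-l_k)+\Big(1-\sum_k\chi_k\Big)(g-g_0)+\Big[g_0+\sum_k\chi_k(l_k-g_0)\Big].
\]
The bracket does not depend on $g$, so its pairing with $\tilde\xi$ has mean zero. The middle term is $3$-Lipschitz and vanishes on $\bigcup_kQ'_k$, whose complement has $\nu$-measure at most $(4d+1)\eps$. The function $\phi_k:=\chi_k(g-l_k)$ satisfies
\[
|p_k+\nabla\phi_k|=|\chi_k\nabla g+(1-\chi_k)p_k+(g-l_k)\nabla\chi_k|\le1+2\eps,
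\]
so $\phi_k/(1+2\eps)$ is admissible for $(Q_k,p_k/(1+2\eps))$. Using \eqref{eq:loc}, \eqref{eq:small} and the uniform continuity of $h$, we find
\[
\limsup_N\ \bar r_N^{-1}\,\E\sup_{g\in\mathcal U}\ps{g,\tilde\xi}\le I(g_0)+\omega(\eps),
\]
where $\omega(\eps)\to0$ as $\eps\to0$, uniformly in $g_0$. Shrink $\mathcal U$ so that $\sigma\le\sigma(g_0)+\eps$ on it. Finitely many such neighborhoods cover $\G$. By \eqref{eq:ES}, the upper limit of $\Psi_N(s\bar r_N)/\bar r_N$ is at most $\psi(s)+\omega(\eps)+s\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
For $\theta\ge1$, \eqref{eq:Psib} gives $\Psi_N(\theta\rho)\le\Psi_N(\rho)+(\theta-1)\sigma_*\rho\le\theta\Psi_N(\rho)$. Apply Theorem~\ref{thm:main}(i) with $\rho=(1+\eps)\rho_N$. Apply Theorem~\ref{thm:main}(ii) from time $t_N$, with horizon $T_N/2$ and $\rho=(1-\eps)\rho_N$. Both exceptional probabilities tend to zero, since $e^{N\rho_N^2/2}=T_N\to\infty$. Outside these events, the supremum divided by $\Psi_N(\rho_N)$ lies between $(1-\eps)^2$ and $(1+\eps)^2+o(1)$. The explicit equivalents follow from \eqref{eq:Psib}, \eqref{eq:rN} and Theorem~\ref{thm:win}.
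\end{proof}

\section{Application to the double-well model}\label{sec:dw}

Let $d=1$, $b(x)=x-x^3$ and $F(x,y)=\theta(y-x)$ with $\theta>0$, as in \cite{Tug14}. This model needs a separate argument in \cite{CC26}, whereas here (H1) and (H2) hold at each of its equilibria.

\begin{prop}
Let $\nu$ be an equilibrium of this model, with variance $v$. Then (H3) holds if and only if $2\theta v<1$. In that case $\sigma_*^2=v/(1-2\theta v)$. In all cases,
\[
\lim_{a\to0}\frac{c^*(a)}{a^2}=\frac{(1-2\theta v)_+}{2v}.
\]
\end{prop}

\begin{proof}
Up to an additive constant, $\K g=\theta\nu(g')\,\id$. Synchronous coupling preserves order, so $|(P_tg)'|\le(P_t\id)'$ for $g\in\G$. The Dyson series then gives $|(S_tg)'|\le(S_t\id)'$, and hence $\sigma_*=\sigma(\id)$.

Both $P_t$ and $\K$ are symmetric for the form $(g_1,g_2)\mapsto\nu(g_1'g_2')$, the first by reversibility. Therefore so is $S_t$. Put $\chi(t):=\nu((P_t\id)')$. Symmetry gives $\chi(2t)=\nu(|(P_t\id)'|^2)$, so $\int_0^\infty\chi=2v$ by \eqref{eq:var}. Similarly,
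\[
\nu(|(S_t\id)'|^2)=\nu((S_{2t}\id)')=\sum_{n\ge0}\theta^n\chi^{*(n+1)}(2t).
\]
Integrating in $t$ gives $\sigma_*^2=v\sum_{n\ge0}(2\theta v)^n$. We conclude by Theorem~\ref{thm:opt}.
\end{proof}

\appendix

\section{A concentration inequality}

The following is a standard variant of the bounded differences inequality \cite{McD89}.

\begin{lem}\label{lem:conc}
Let $\omega_1,\dots,\omega_N$ be independent, and let $\omega_i'$ be independent copies. Let $\Gamma$ be an integrable function of $(\omega_1,\dots,\omega_N)$ such that replacing $\omega_i$ by $\omega_i'$ changes $N\Gamma$ by at most $\Delta_i=\Delta(\omega_i,\omega_i')$. If $\frac1N\sum_i\E[\Delta_i^2e^{\Delta_i}]\le v$, then, for $|\theta|\le1$ and $0\le x\le v$,
\[
\E e^{\theta N(\Gamma-\E\Gamma)}\le e^{N\theta^2v/2},\qquad\PP(|\Gamma-\E\Gamma|>x)\le2e^{-Nx^2/(2v)}.
\]
\end{lem}

\begin{proof}
Let $\F_i$ be generated by $\omega_1,\dots,\omega_i$, and let $\Gamma^{(i)}$ be the value after the $i$-th replacement. Put $\delta_i:=N(\Gamma-\Gamma^{(i)})$. The $i$-th Doob martingale difference of $N\Gamma$ is $d_i=\E[\delta_i\mid\F_i]$, and $\E[\delta_i\mid\F_{i-1}]=0$. By Jensen's inequality and the bound $e^y\le1+y+\frac12y^2e^{|y|}$,
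\[
\E[e^{\theta d_i}\mid\F_{i-1}]\le1+\tfrac12\theta^2\E[\Delta_i^2e^{\Delta_i}].
\]
Multiplying these bounds gives the first inequality. The second follows with $\theta=\pm x/v$.
\end{proof}

\section{The planar cell problem}\label{app:plane}

We prove Lemma~\ref{lem:cell} for $d=2$. As explained in the introduction, the mechanism is that of \cite{AGGT26}. The letters $J,K,M,R,U$ have a local meaning here. By scaling, we may take $Q=(0,1)^2$. With $\zeta:=(\Pi_n-n\,dx)/\sqrt n$ and $h=h_2$, the claim is
\begin{equation}\label{eq:goal}
(\log n)^{-1/2}\,\E\sup_{\phi\text{ admissible}}\ps{\phi,\zeta}\longrightarrow h(|p|).
\end{equation}

\para{Step 1: The profile}
Picard iteration gives a solution of
\[
k(0)=1,\qquad k'(r)=-r\Big(\int_0^12s\,k(rs)^{-2}ds\Big)^{1/2}
\]
up to its first zero $r_0$, which is finite because $k'\le-r$. It satisfies $(k'^2)'=2r/k^2$, that is, $k^2k'k''=r$. The eigenvalues $k''$ and $k'/r$ of the Hessian of $q\mapsto k(|q|)$ are continuous and negative on $[0,r_0)$, and both equal $-1$ at $0$. Both tend to $-\infty$ at $r_0$. Indeed, if $k'$ stayed bounded, then $k^{-2}$ would not be integrable, contradicting the equation for $k'^2$. Also $k^2|k'|\le rk\to0$.

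Define $h(r):=k(r_0r)/(r_0\sqrt{4\pi})$, which solves the equation in Theorem~\ref{thm:win}. For $t>0$, set
\[
H(t,q):=\sqrt t\,h(|q|),\qquad U(t,y):=\max_{|q|\le1}\big(y\cdot q+H(t,q)\big)\ge|y|.
\]
The maximizer is interior, and at this point $\nabla^2U=(-\nabla^2H)^{-1}$ and $\partial_tU=\partial_tH$. Write $\gamma(\A):=(8\pi\sqrt{\det\A})^{-1}$ for a positive definite matrix $\A$. The equation for $h$ becomes
\[
\partial_tH=\gamma(-\nabla^2H),\qquad\partial_tU=\gamma\big((\nabla^2U)^{-1}\big).
\]
On $[\eps,2]\times\R^2$, for any $\eps>0$, the functions $\partial_tU$ and $\nabla^2U$ are continuous and vanish at infinity. So they are bounded and uniformly continuous there.

\para{Step 2: One scale}
Divide $Q$ into $M^2$ equal squares. Let $E_M\subset L^2(Q)$ be the space of mean-zero functions that are constant on each of them, and let $(z_i)$ be an orthonormal basis of $E_M$. Fix $\A$ and $\eps>0$. We claim that, for large $M$, there are linear maps $j=j_\A:E_M\to L^2(Q;\R^2)$ and $w=w_\A:E_M\to C_c^\infty(Q)$ such that $\int jz\cdot\nabla\phi=\int z\phi$ for all Lipschitz $\phi$, and
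\begin{align}
\sum_i\int\tfrac12\,jz_i\cdot\A^{-1}jz_i&\le2(\gamma(\A)+\eps)\log M,\label{eq:j}\\
\sum_i\int\Big(z_i\,wz_i-\tfrac12\nabla wz_i\cdot\A\nabla wz_i\Big)&\ge2(\gamma(\A)-\eps)\log M.\label{eq:w}
\end{align}
By Weyl's law, the nonzero Neumann eigenvalues and the Dirichlet eigenvalues of $-\operatorname{div}(\A\nabla)$ on $Q$ both satisfy $\lambda_l\sim4\pi l\sqrt{\det\A}$. Hence $\frac12\sum_{l\le M^2}\lambda_l^{-1}\sim2\gamma(\A)\log M$ in both cases.

Let $\mathsf N$ and $\mathsf D$ be the Neumann and Dirichlet inverses. With $jz:=\A\nabla\mathsf Nz$, the left side of \eqref{eq:j} is $\frac12\sum_i\ps{z_i,\mathsf Nz_i}$. By Ky Fan's inequality, it is at most $\frac12\sum_{l\le M^2}\lambda_l^{-1}$.

With $w=\mathsf D$, the left side of \eqref{eq:w} is $\frac12\sum_i\ps{z_i,\mathsf Dz_i}$. By Poincar\'e's inequality on the small squares, the projection of the $l$-th normalized Dirichlet eigenfunction on $E_M\oplus\R$ has squared norm at least $1-C_\A\lambda_l/M^2$. The constant direction contributes at most $1/\lambda_1$. So $\sum_i\ps{z_i,\mathsf Dz_i}\ge\sum_{l\le M^2}\lambda_l^{-1}-C_\A$. It remains to approximate each $\mathsf Dz_i$ in $H^1_0$ by a function in $C_c^\infty(Q)$.

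\para{Step 3: The filtration}
Fix a small $\eps>0$. In each of the next two steps we use a finite family of matrices, depending on $\eps$, and we fix $M$ so that Step~2 applies to all of them. Constants may depend on these choices. Define $K$ by $M^{2K}\le n<M^{2K+2}$, and put
\[
\Lambda:=2K\log M\sim\log n,\qquad t_k:=1+\eps-k/K.
\]
The squares of generation $k$ are those of the grid of mesh $M^{-k}$. Let $\F_k$ be generated by the numbers of points in these squares, and let $\zeta_k:=\E[\zeta\mid\F_k]$. Admissible functions are $2$-Lipschitz and bounded by $1$. So $\zeta_0$ and $\zeta-\zeta_K$ contribute $O(1)$ to the expected supremum in \eqref{eq:goal}.

For a square $R$ of generation $k<K$, let $x\mapsto\hat x$ be the homothety from $R$ onto $Q$. On $R$, write $\zeta_{k+1}-\zeta_k=M^kz_R(\hat x)$, with $z_R\in E_M$. Given $\F_k$, the points in $R$ are independent and uniform. Hence $z_R$ is conditionally centered, with covariance $\theta_R\,\mathrm{Id}$, where $\theta_R:=\Pi_n(R)/(n|R|)$. Moreover, $\E|\theta_R-1|\le M^{k-K}$ and $\E\|z_R\|^4\le C$. A bar over a field of index $k$ denotes its average on the squares of generation $k$.

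\para{Step 4: Upper bound}
Since $\nabla^2U$ is bounded, a finite family of matrices contains, for each $(t,y)\in[\eps,2]\times\R^2$, a matrix $\A$ with $\A^{-1}\ge\nabla^2U(t,y)$ and $\gamma(\A)\le\partial_tU(t,y)+\eps$. Start from a constant field $J_0=y$. On each square $R$ of generation $k$, choose such a matrix for $(t_k,\bar J_k)$, and set
\[
J_{k+1}-J_k=\delta J_k:=\Lambda^{-1/2}(j_\A z_R)(\hat x).
\]
Then $(J_k)$ is a martingale. For admissible $\phi$, since $\int\nabla\phi=0$,
\begin{equation}\label{eq:dual}
\Lambda^{-1/2}\ps{\phi,\zeta_K-\zeta_0}=\int J_K\cdot\nabla\phi\le\int|J_K|-p\cdot\int J_K.
\end{equation}
Taylor's formula gives
\[
\begin{aligned}
U(t_{k+1},J_{k+1})-U(t_k,J_k)\le{}&\nabla U(t_k,J_k)\cdot\delta J_k+\tfrac12\delta J_k\cdot\A^{-1}\delta J_k-K^{-1}\partial_tU(t_k,\bar J_k)\\
&+(K^{-1}+|\delta J_k|^2)\,\omega\big(K^{-1}+|\delta J_k|+|J_k-\bar J_k|\big),
\end{aligned}
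\]
where $\omega$ is a bounded modulus of continuity.

We check that the last term has mean $o(1/K)$ on $\Omega\times Q$, uniformly in $k$. The variables $K|\delta J_k|^2$ are uniformly integrable on $\Omega\times Q$, because they are built from finitely many $L^2$ fields with coefficients bounded in $L^4$. These fields are $L^2$ limits of their averages on finer grids. So the orthogonality of martingale increments gives $\E\int|J_k-\bar J_k|^2\le K^{-1}\sum_{l\le K}\alpha_l$ for a fixed sequence $\alpha_l\to0$. The argument of $\omega$ thus tends to $0$ in $L^2$, uniformly in $k$, as required.

The first term has mean zero. By \eqref{eq:j}, the conditional mean of the second, averaged over $R$, is at most $\theta_R(\gamma(\A)+\eps)/K$. Summing over $k$, we obtain
\[
\E\int|J_K|\le\E\int U(\eps,J_K)\le U(1+\eps,y)+2\eps+o(1).
\]
Insert this and $\E\int J_K=y$ in \eqref{eq:dual}, and let $\eps\to0$. The upper limit in \eqref{eq:goal} is at most $\inf_y[U(1,y)-p\cdot y]=h(|p|)$.

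\para{Step 5: Lower bound}
Take $\eps<(1-|p|)/2$. A finite family of matrices contains, for each $t\in[\eps,2]$ and $|q|\le1-\eps$, a matrix $\A$ with $\A\ge-\nabla^2H(t,q)$ and $\gamma(\A)\ge\partial_tH(t,q)-\eps$. Let $\tilde z_R$ be $z_R\mathbf 1\{\|z_R\|\le K^{1/4}\}$ minus its conditional mean given $\F_k$. Then $\|\tilde z_R\|\le2K^{1/4}$ and $\E\|\tilde z_R-z_R\|^2\le CK^{-1/2}$.

Start from $\phi_0=0$, and write $q_k:=p+\nabla\phi_k$. Call a square of generation $k$ \emph{active} if $|\bar q_k|\le1-\eps$ on it and all its ancestors are active. On an active square $R$, choose $\A$ for $(t_k,\bar q_k)$ and set
\[
\phi_{k+1}-\phi_k:=\Lambda^{-1/2}M^{-k}(w_\A\tilde z_R)(\hat x).
\]
On the other squares, set $\phi_{k+1}=\phi_k$. The increment $q_{k+1}-q_k$ is bounded by $CK^{-1/4}$ and has Lipschitz constant at most $CK^{-1/4}M^k$. Summing a geometric series gives $|q_k-\bar q_k|\le CK^{-1/4}$. For large $n$, it follows that $|q_k|\le1-\eps/2$ everywhere, and that $|q_k|\ge1-2\eps$ on inactive squares. In particular, $\phi_K$ is admissible.

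The increment $\phi_{k+1}-\phi_k$ is $\F_{k+1}$-measurable and conditionally centered given $\F_k$. Therefore
\[
\Lambda^{-1/2}\,\E\ps{\phi_K,\zeta}=\E\sum_{k<K}\ \sum_{R\text{ active}}|R|\,\Lambda^{-1}\ps{w_\A\tilde z_R,z_R},
\]
where the inner sum runs over generation $k$. Add to the term of index $R$ the increment $\int_R[H(t_{k+1},q_{k+1})-H(t_k,q_k)]$, and expand it by Taylor's formula with second derivatives taken at $(t_k,\bar q_k)$. The linear term has mean zero. By \eqref{eq:w}, the conditional mean of the sum is at least
\[
|R|K^{-1}\big(\gamma(\A)-\eps-\partial_tH(t_k,\bar q_k)\big)\ge-2\eps|R|/K,
\]
up to three errors. These come from Taylor's formula, from $\tilde z_R-z_R$, and from $\theta_R-1$. By the bounds above, their total mean over all squares and generations is $o(1)$. On an inactive square, $H$ decreases by at most $h(1-2\eps)(\sqrt{t_k}-\sqrt{t_{k+1}})$. Summing over $k$ and using $H(\eps,\cdot)\le\sqrt\eps\,h(0)$, we obtain
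\[
\Lambda^{-1/2}\,\E\ps{\phi_K,\zeta}\ge H(1+\eps,p)-\sqrt\eps\,h(0)-2\eps-h(1-2\eps)-o(1).
\]
Since $h(1)=0$, letting $\eps\to0$ completes the proof of \eqref{eq:goal}.\qed

\end{document}
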